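\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\field}{\mathbb{F}}
\DeclareMathOperator{\af}{af}

\title{A short proof of the leftover structure theorem for the Erd\H{o}s-Gy\'arf\'as problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloring of $K_n$ is a $(p,q)$-coloring if every $p$ vertices span at least $q$ colors, and $f(n,p,q)$ is the least number of colors in such a coloring. Conlon, Fox, Lee, and Sudakov proved that $f(n,p,p-1)=n^{o(1)}$. Building on their proof, Cameron and Heath showed that the $p$-cliques with exactly $p-1$ colors can moreover be forced to have a recursive form, called a leftover structure.

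In this paper, we prove both results from scratch by one short induction, which deletes the last bit from a set of binary strings. A single inequality counts the colors, and its equality case gives the leftover structure. The construction also uses fewer colors when $p\geq5$. In addition, we give a short derivation of the bounds of Cameron and Heath on $f(n,6,6)$ and $f(n,8,8)$.
\end{abstract}

\section{Introduction}

Fix integers $p$ and $q$ with $1\leq q\leq\binom p2$. A \emph{$(p,q)$-coloring} of $K_n$ is a coloring of its edges in which no $p$-clique receives fewer than $q$ colors. We write $f(n,p,q)$ for the least number of colors with which this can be done. Throughout, $n$ tends to infinity and implied constants may depend on $p$.

Erd\H{o}s and Gy\'arf\'as \cite{EG} showed that
\[n^{\frac1{p-2}}-1\leq f(n,p,p)=O\left(n^{\frac2{p-1}}\right)\]
and asked whether $f(n,p,p-1)$ is subpolynomial. This was confirmed for $p=4$ by Mubayi \cite{M98}, for $p=5$ by Eichhorn and Mubayi \cite{EM}, and for all $p$ by Conlon, Fox, Lee, and Sudakov \cite{CFLS}. Such colorings also lead to upper bounds on $f(n,p,p)$, provided that one knows their cliques with exactly $p-1$ colors well enough to destroy them with a second coloring. After this had been carried out for $p=4$ in \cite{M04} and for $p=5$ in \cite{CH55}, Cameron and Heath \cite{CH} described these cliques for every $p$. In Section~\ref{WindowSection}, we give a new proof of their theorem.

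\begin{theorem}[Cameron and Heath]\label{MainTheorem}
Let $p\geq3$. Then $K_n$ has a $(p,p-1)$-coloring with $n^{o(1)}$ colors in which every $p$-clique spanning exactly $p-1$ colors is leftover, in the following sense.
\end{theorem}

\begin{definition}
In an edge-colored complete graph, every single vertex is \emph{leftover}. A larger set of vertices is \emph{leftover} (or has a \emph{leftover structure}) if it can be partitioned into two nonempty leftover sets $A$ and $B$, its \emph{initial bipartition}, so that
\begin{itemize}
\item no color appears both inside $A$ and inside $B$; and
\item all edges between $A$ and $B$ have one color, which appears inside neither part.
\end{itemize}
\end{definition}

To \emph{split} a vertex $x$ is to add a copy of $x$, joined to $x$ in a new color and to each other vertex $y$ in the color of $xy$. As noted in \cite{CH}, splitting a vertex of a leftover set gives a leftover set. This is clear for a single vertex, and for a larger set we put the copy in the part containing $x$ and use induction.

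The only written proof of Theorem~\ref{MainTheorem} that we know is the one in \cite{CH}, which also reports an independent version by Conlon, Pohoata, and Tyomkyn. That proof has three stages. It first imports from \cite{CFLS} a coloring built from nested blocks, together with its refinement lemmas and the main estimate in its analysis. A second induction then shows that a $p$-clique with $p-1$ colors is leftover unless it contains a striped $K_4$, that is, a properly $3$-colored $K_4$. Finally, an additional coloring by signs removes the striped $K_4$'s.

We replace all three stages by one count, and we use no result from \cite{CFLS} or \cite{CH}. Two changes make this possible. First, we use sliding windows in place of blocks. The induction can then always delete a single bit, so that each prefix has at most two extensions, and the color of a pair of prefixes is simply a subset of the original color. Second, the direction of each recorded difference takes part in the count. This produces a factor of $2$ in inequality~\eqref{Count}, from which the equality case can be read off without any mention of striped $K_4$'s.

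Several ideas are inherited. Comparing binary strings at several scales, inducting on their length, and finding a scale at which the induction hypothesis for the branching prefixes supplies the missing colors are all due to Conlon, Fox, Lee, and Sudakov \cite{CFLS}. Recording directions is a form of the signs of Cameron and Heath \cite{CH55,CH}. Signed colorings were also used by Yip \cite{Yip} and Zhang \cite{Zhang} for the related problem of giving every $p$-clique a color class of odd size.

Our coloring uses
\begin{equation}\label{Bound}
\exp\left(O\left((\log n)^{1-1/s}\log\log n\right)\right)
\end{equation}
colors with $s=\lfloor p/2\rfloor$, whereas the bounds in \cite{CFLS,CH} have this form with $s=p-2$. In Section~\ref{ConclusionSection}, we show that even $s=\lceil\log_2(p-1)\rceil$ is enough.

Cameron and Heath applied Theorem~\ref{MainTheorem} to obtain the following bounds. In Section~\ref{DotSection}, we recover them using the same algebraic coloring and a shorter analysis.

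\begin{theorem}[Cameron and Heath]\label{NewBounds}
$f(n,6,6)\leq n^{1/3+o(1)}$ and $f(n,8,8)\leq n^{1/4+o(1)}$.
\end{theorem}

\section{Sliding Window coloring}\label{WindowSection}

Fix integers $k\geq2$ and $s\geq1$. In this section, we define a coloring $c$ of the pairs of binary strings of equal length and prove the following lemma about it.

\begin{lemma}\label{Structure}
Let $S$ be a nonempty set of at most $2s+1$ binary strings of the same length. Then the edges of $S$ receive at least $|S|-1$ colors under $c$. If they receive exactly $|S|-1$, then $S$ is leftover.
\end{lemma}

\subsection{The construction}

We regard a string $x=x_1\cdots x_\ell$ as preceded by zeros, so that $x_i=0$ for $i\leq0$ and the last $m$ bits of $x$ are defined for every $m$. Strings of the same length are ordered lexicographically. We call the numbers $1,k,\ldots,k^{s-1}$ the \emph{scales}.

For strings $x\leq y$ of length $\ell$, let $c(x,y)=c(y,x)$ be the set of all pairs
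\[(i,\ x_{i-r}\cdots x_{i-1}x_i)\]
such that $r$ is a scale, $1\leq i\leq\ell$, and $x$ and $y$ differ at position $i$ but agree at the $kr$ positions just before it. We call such a pair a \emph{record} of scale $r$ at position $i$. Thus, whenever a long agreement ends, the color notes where it ends and copies a short window of the smaller string. For example, if $k=s=2$, then $c(0111,1110)=\{(1,00),(1,000),(4,11)\}$.

\begin{fact}\label{Basic}
We have $c(x,y)=\emptyset$ if and only if $x=y$. Moreover, deleting the last bit from both $x$ and $y$ changes their color only by removing the records at position $\ell$.
\end{fact}

Indeed, the first position where two distinct strings differ always gives a record. For the second statement, deleting last bits preserves the relation $x\leq y$, and the records at a position do not depend on later bits.

\subsection{Number of colors}

Given $p$ and $n\geq3$, let $s=\lfloor p/2\rfloor$ and $k=\lceil(\log_2n)^{1/s}\rceil$, and label the vertices of $K_n$ with distinct strings of length $k^s$. For a scale $r$, cut the positions into $k^{s-1}/r$ intervals of length $kr$. Two records of scale $r$ in one color are more than $kr$ positions apart, so each interval holds at most one of them. This leaves at most $1+kr2^{r+1}\leq(8k)^r$ possibilities for each interval. Multiplying over all intervals and all scales, we find that there are at most
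\[(8k)^{sk^{s-1}}\]
colors. This is the bound~\eqref{Bound}, which is $n^{o(1)}$. Since $p\leq2s+1$, Theorem~\ref{MainTheorem} follows from Lemma~\ref{Structure}.

\subsection{Proof of Lemma~\ref{Structure}}\label{ProofSection}

Let $C(S)=\{c(x,y):x,y\in S\}$, where we allow $x=y$. This set consists of the edge colors of $S$ and one more color, $\emptyset$. So we must show that $|C(S)|\geq|S|$, with equality only if $S$ is leftover. We use induction on the length $\ell$ of the strings. If $\ell=0$, then $|S|=1$ and the claim holds.

Suppose that $\ell\geq1$. Let $S'$ be the set of strings obtained by deleting the last bit from a member of $S$, and let
\[U=\{u\in S': u0\in S\text{ and }u1\in S\}.\]
Then $|S|=|S'|+|U|$ and $|U|\leq s$. By Fact~\ref{Basic}, removing the records at position $\ell$ maps $C(S)$ onto $C(S')$. Call the preimages of $\gamma\in C(S')$ its \emph{lifts}. Set aside one lift of each $\gamma$, choosing $\gamma$ itself whenever $\gamma\in C(S)$, and call the other $|C(S)|-|C(S')|$ colors of $C(S)$ \emph{extra}.

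We first choose a scale. For $j=0,\ldots,s$, partition $U$ according to the last $k^j$ bits. Each of these $s+1$ partitions refines the one before, and $|U|\leq s$, so two consecutive ones coincide. Hence there is a scale $r$ such that members of $U$ which share their last $r$ bits also share their last $kr$ bits. Divide $U$ into \emph{classes} according to the last $r$ bits.

Let $K$ be a class, let $w$ be the last $r$ bits of its members, and let $\gamma\in C(K)$. Write $\gamma=c(u,v)$ with $u\leq v$ in $K$. Since $c(u0,v0)=\gamma$, the lift set aside for $\gamma$ is $\gamma$ itself, and any lift with a record at position $\ell$ is extra. As $u$ and $v$ share their last $kr$ bits,
\[(\ell,w0)\in c(u0,v1),\qquad\text{and}\qquad(\ell,w1)\in c(u1,v0)\ \text{ if }u<v.\]
Thus $K$ supplies one extra lift of $\emptyset$ and two extra lifts of every other $\gamma\in C(K)$. No color is supplied twice, even by different classes. Indeed, a supplied color determines $\gamma$, and its only record of scale $r$ at position $\ell$ determines $w$ and the bit following $w$. Applying the induction hypothesis to $S'$ and to each class, we obtain
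\begin{equation}\label{Count}
|C(S)|\geq|C(S')|+\sum_K\bigl(2|C(K)|-1\bigr)\geq|S'|+\sum_K\bigl(2|K|-1\bigr)\geq|S'|+|U|=|S|.
\end{equation}

Now suppose that equality holds throughout. By the second inequality, $|C(S')|=|S'|$, so $S'$ is leftover by induction. By the third, every class is a singleton. The supplied colors are therefore the colors $c(u0,u1)$ for $u\in U$, which are distinct lifts of $\emptyset$. By the first inequality there are no other extra colors, so every edge color of $S'$ has exactly one lift. This says that, up to renaming colors, $S$ is obtained from $S'$ by splitting each vertex of $U$ in turn. Hence $S$ is leftover. \qed

\section{Dot Product coloring}\label{DotSection}

In this section, we deduce Theorem~\ref{NewBounds}. The coloring is the Modified Dot Product coloring of \cite{CH}, and the orthogonality argument in Lemma~\ref{Dimension}(ii) also comes from there. We shorten the analysis by bounding the size of a leftover set directly in terms of its affine dimension.

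\subsection{The construction}

Let $d\in\{3,4\}$ and let $q$ be a prime. Fix a linear order on $\field_q^*=\field_q\setminus\{0\}$ and order $(\field_q^*)^d$ lexicographically. For vectors $x<y$ in $(\field_q^*)^d$ which first differ in coordinate $i$, let
\[\varphi(x,y)=\begin{cases}
x\cdot y&\text{if }x\cdot y\text{ is not in the list }(0,\ x\cdot x,\ y\cdot y),\\
(t,i,x_i+y_i)&\text{if }x\cdot y\text{ first occurs in this list as entry }t\in\{1,2,3\}.
\end{cases}\]

\subsection{Number of colors}

By Bertrand's Postulate, we can choose $q=O(n^{1/d})$ with $(q-1)^d\geq n$. Identify the vertices of $K_n$ with distinct vectors of $(\field_q^*)^d$. Let $\chi$ give each edge the pair of its colors under $\varphi$ and under the coloring $c$ of Theorem~\ref{MainTheorem} for $p=2d$. Since $\varphi$ has at most $(3d+1)q$ colors, $\chi$ has at most $n^{1/d+o(1)}$.

\subsection{Dimensions of leftover sets}

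Write $\af(S)$ for the dimension of the affine hull of $S$.

\begin{lemma}\label{Dimension}
Let $A$ and $B$ be disjoint nonempty sets such that all edges between them have the same color under $\varphi$. Then
\begin{enumerate}
\item[(i)] the affine hull of $A$ contains neither $0$ nor any vector of $B$; and
\item[(ii)] $\af(A)+\af(B)\leq d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b\in B$. If the common color is a field element $\alpha$, consider the hyperplane $\{z:b\cdot z=\alpha\}$. If it is $(t,i,\sigma)$, consider $\{z:z_i=\sigma-b_i\}$. In each case the hyperplane contains $A$. It misses $0$ and $b$, in the first case because $\alpha\notin\{0,b\cdot b\}$, and in the second because $a_i\notin\{0,b_i\}$ for $a\in A$. This proves (i).

For (ii), we claim that on $A\times B$ the product $a\cdot b$ is a function of $a$ alone or of $b$ alone. It is constant unless the color is $(t,i,\sigma)$ with $t\in\{2,3\}$. In that case coordinate $i$ is constant on $A$ and constant on $B$, so the smaller endpoint of an edge between them always lies on the same side. Hence $a\cdot b=a\cdot a$ throughout or $a\cdot b=b\cdot b$ throughout, as claimed.

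By symmetry, assume that $a\cdot b$ depends only on $a$. Then the linear span of $A$ is orthogonal to the span of the differences of vectors in $B$, so their dimensions sum to at most $d$. The first has dimension $\af(A)+1$ by (i), and the second has dimension $\af(B)$.
\end{proof}

\begin{corollary}\label{Size}
If $S$ is leftover under $\chi$, then $|S|\leq2^{\af(S)}$. If $|S|\geq2$, then its initial bipartition satisfies $\af(A),\af(B)<\af(S)$ and $|A||B|\leq2^{d-1}$.
\end{corollary}

\begin{proof}
Lemma~\ref{Dimension}(i), applied to each part, gives $\af(A),\af(B)<\af(S)$. The bound on $|S|$ follows by induction, and the bound on $|A||B|$ then follows from Lemma~\ref{Dimension}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NewBounds}]
Suppose that a set $S$ of $2d$ vertices has fewer than $2d$ colors under $\chi$. It has at least $2d-1$ colors under $c$, and each color of $\chi$ determines a color of $c$. So the two colorings have the same $2d-1$ color classes on $S$, and by Theorem~\ref{MainTheorem}, $S$ is leftover under $\chi$. Let $A,B$ be its initial bipartition, with $|A|\leq|B|$.

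If $d=3$, then $|A||B|\geq5$, contrary to Corollary~\ref{Size}. If $d=4$, then $|A||B|\leq8$ forces $|B|=7$. Lemma~\ref{Dimension}(ii) gives $\af(B)\leq3$, so each part of the initial bipartition of $B$ has affine dimension at most $2$ and hence at most $4$ vertices. These parts must have sizes $3$ and $4$. Since $3\cdot4>8$, this again contradicts Corollary~\ref{Size}.
\end{proof}

\section{Conclusion}\label{ConclusionSection}

The factor of $2$ in~\eqref{Count} was needed above only for the equality case. It can also be used to reduce the number of scales, because a little more than half of a class already supplies enough extra colors for all of it.

\begin{proposition}
Lemma~\ref{Structure} remains true for $|S|\leq2^s+1$. Consequently, Theorem~\ref{MainTheorem} holds with the number of colors given by~\eqref{Bound} for $s=\lceil\log_2(p-1)\rceil$.
\end{proposition}

\begin{proof}
We change only the choice of classes in Section~\ref{ProofSection}, where now $|U|\leq2^{s-1}$. Let the \emph{$j$-classes} be the parts of $U$ according to the last $k^j$ bits. For $j<s$, call a $j$-class $G$ \emph{good} if it contains a $(j+1)$-class $K_G$ with $2|K_G|-1>|G|$, or if $|G|=1$, in which case we let $K_G=G$. If $G$ is not good, then every $(j+1)$-class $K\subseteq G$ has $|K|-1\leq(|G|-1)/2$. Since $|U|-1<2^{s-1}$, each $u\in U$ lies in a good $j$-class for some $j<s$. Taking the least such $j$ for each $u$ partitions $U$ into good classes.

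For a $j$-class $G$ in this partition, let $w_G$ be the last $k^j$ bits of its members. As before, but at scale $k^j$, the set $K_G$ supplies $2|C(K_G)|-1$ extra colors, each containing $(\ell,w_G0)$ or $(\ell,w_G1)$. The classes $G$ are disjoint, so no $w_G$ is a suffix of another. On the other hand, the windows recorded by one color at position $\ell$ are all suffixes of one string. Hence different classes supply different colors, and~\eqref{Count} holds with the sums taken over the sets $K_G$. Equality forces every $G$ to be a singleton, and the proof ends as before.
\end{proof}

The exponent of $\log n$ in this bound still tends to $1$ as $p$ grows. We do not know whether there is an absolute constant $\varepsilon>0$ such that $f(n,p,p-1)\leq\exp\left(O\left((\log n)^{1-\varepsilon}\right)\right)$ for every fixed $p$.

\end{document}
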